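\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Rectangles, trapezoids, and projective spaces]{On inscribed rectangles, trapezoids, and projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every embedding $\R^d\to\R^n$ with $d\ge2$ and $n\le 3d-6\lfloor\log_2 d\rfloor$ inscribes rectangles of all aspect ratios. No smoothness is assumed. Up to the logarithmic term this is optimal, even for the weaker conclusion, studied by Frick and Harrison and by Crabb, that the image contains a trapezoid or three collinear points. For that conclusion we improve the known bound in every dimension in which it was not already sharp, and we find the exact bound for $d=2^k+1$. For inscribed squares we find the exact bound for $d=2^k+1$ and $d=2^k+2$, $k\ge1$. It follows that the least target dimension of a $4$-regular map on $\R^d$ is $3d-O(\log d)$, and equals $3d+1$ for $d=2^k+1$.
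\end{abstract}

\maketitle

\section{Introduction}

An \emph{embedding} in this paper is an injective continuous map, and it \emph{inscribes} a quadrilateral if its image contains the four vertices. Quadrilaterals are nondegenerate, and parallelograms count as trapezoids. We prove the following.

\begin{theorem}
\label{thm:main}
Let $d\ge2$ and $n\le 3d-6\lfloor\log_2 d\rfloor$. Then every embedding $\R^d\to\R^n$ inscribes a rectangle of each aspect ratio $r>0$. In particular, it inscribes a square.
\end{theorem}

Say that an embedding has \emph{parallel chords} if two different segments with endpoints in its image are parallel. Equivalently, it inscribes a trapezoid or its image contains three collinear points. Frick and Harrison~\cite{FH} showed that parallel chords are unavoidable for $n\le 2d+2^{\gamma(d)}-1$, where $2^{\gamma(d)}$ is the Hurwitz--Radon number of $d$ rounded up to a power of $2$. The best bound known to us is that of Crabb~\cite{Crabb}:
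\begin{equation}
\label{eq:crabb}
n\le d+2^{\lfloor\log_2d\rfloor+1}-1.
\end{equation}
Its right side oscillates between $2d$ and $3d-1$. Parallel chords can be avoided in $\R^{3d}$ (Lemma~\ref{lem:examples}), so Theorem~\ref{thm:main} settles the problem up to a logarithmic error, with a much stronger conclusion. For $d=1000$, the bounds of \cite{FH}, \cite{Crabb}, and Theorem~\ref{thm:main} are $2007$, $2023$, and $2946$.

Crabb's bound is sharp when $d$ is a power of $2$. Our second result improves it for every other $d$, and shows that for those $d$ a square exists throughout the range~\eqref{eq:crabb}.

\begin{theorem}
\label{thm:dyadic}
Let $d\ge3$, let $q$ be the largest power of $2$ with $q<d$, and let $f\colon\R^d\to\R^n$ be an embedding.
\begin{enumerate}
\item[(a)] If $n\le d+2q+1$, then $f$ has parallel chords.
\item[(b)] If $n\le d+2q-1$, or if $d\ge q+2$ and $n\le d+2q$, then $f$ inscribes a square.
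\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:sharp}
Let $k\ge1$. For $d=2^k+1$, all embeddings $\R^d\to\R^n$ have parallel chords if and only if $n\le3d-1$, and all inscribe a square if and only if $n\le 3d-3$. For $d=2^k+2$, all embeddings $\R^d\to\R^n$ inscribe a square if and only if $n\le3d-4$.
\end{corollary}

Theorem~\ref{thm:main} comes from a general principle, which turns nonimmersion and nonembedding theorems for real projective spaces into theorems on inscribed quadrilaterals.

\begin{theorem}
\label{thm:proj}
Let $2\le d\le m$, and let $f\colon\R^d\to\R^{d+m}$ be an embedding.
\begin{enumerate}
\item[(a)] If $\RP^{d-1}$ has no smooth immersion in $\R^m$, then $f$ inscribes a rectangle of each aspect ratio.
\item[(b)] If $2m\ge3d$ and $\RP^{d-1}$ has no smooth embedding in $\R^m$, then $f$ inscribes a square.
\item[(c)] If $2m\ge3d+5$ and $\RP^d\setminus\{\mathrm{point}\}$ has no embedding in $\R^{m-1}$, then $f$ has parallel chords.
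\end{enumerate}
\end{theorem}

As in \cite{FH} and \cite{Crabb}, the proofs begin with an equivariant test function whose zeros are the desired configurations. Those papers force a zero by mod $2$ cohomology. We instead desuspend a test function without zeros until it becomes an axial map of projective spaces, to which stronger obstructions apply. Theorem~\ref{thm:main} then follows from Davis's nonimmersion theorem~\cite{Davis}, and Theorem~\ref{thm:dyadic} from a degree computation modulo $8$. All proofs of these results are in Section~\ref{sec:proofs}. Section~\ref{sec:context} treats earlier work and regular maps, and Section~\ref{sec:geometry} explains the choice of test functions.

\section{Two test functions and the proofs}
\label{sec:proofs}

The dihedral group $D_8$ of order $8$ acts on pairs of vectors, with generators
\[
\tau_1(a,b)=(-a,b),\qquad \tau_2(a,b)=(a,-b),\qquad \sigma(a,b)=(b,a).
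\]
Define characters $\chi,\psi\colon D_8\to\{\pm1\}$ by $\chi(\tau_i)=-1$, $\chi(\sigma)=1$ and $\psi(\tau_i)=1$, $\psi(\sigma)=-1$. A continuous map $\phi$ from an invariant set of pairs to a sphere is \emph{biskew} if $\phi(-a,b)=\phi(a,-b)=-\phi(a,b)$, and \emph{symmetric} if $\phi(b,a)=\phi(a,b)$. Besides products of spheres, our domains will be the Stiefel manifold $V_2(\R^d)$ of orthonormal pairs and the complex
\[
Y_d=(S^{d-1}\times S^d)\cup(S^d\times S^{d-1})\subset S^d\times S^d,
\]
where $S^{d-1}$ is the equator of $S^d$. We write $\D(E)$ and $S(E)$ for the closed unit ball and the unit sphere of a Euclidean space $E$.

Fix an embedding $f\colon\R^d\to\R^n$ with $n>d$. To $a,b,w\in\R^d$ we associate the four points
\[
x_{\eps\delta}=\eps a+\delta b+\eps\delta w,\qquad \eps,\delta\in\{\pm1\},
\]
and the three vectors
\[
A=\tfrac14\sum_{\eps,\delta}\eps f(x_{\eps\delta}),\qquad
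B=\tfrac14\sum_{\eps,\delta}\delta f(x_{\eps\delta}),\qquad
W=\tfrac14\sum_{\eps,\delta}\eps\delta f(x_{\eps\delta}).
\]
If $M$ is the average of the four image points, then
\begin{equation}
\label{eq:fourier}
f(x_{\eps\delta})=M+\eps A+\delta B+\eps\delta W.
\end{equation}
Let $D_8$ act on triples by $g(a,b,w)=(g(a,b),\chi(g)w)$. This permutes the points $x_{\eps\delta}$, and the map $(a,b,w)\mapsto(A,B,W)$ is equivariant.

If $a=b=0$ and $|w|=1$, then $A=B=0$ and $W=\frac12(f(w)-f(-w))\ne0$. Since $\R^n\setminus\{0\}$ is $(d-1)$-connected, any two odd maps $S^{d-1}\to\R^n\setminus\{0\}$ are homotopic through odd maps. In particular:
\begin{equation}
\label{eq:odd}
w\mapsto\tfrac12(f(w)-f(-w))\ \text{ is $\Z/2$-homotopic to the inclusion } S^{d-1}\to\R^n\setminus\{0\}.
\end{equation}

Let $S$ be the unit sphere of $(\R^d)^3$. The test function for rectangles of aspect ratio $r$ is
\[
\Phi\colon S\to\R^n\oplus\R\oplus\R,\qquad \Phi(a,b,w)=\bigl(W,\ \ip AB,\ |A|^2-r^2|B|^2\bigr).
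\]
Let $D_8$ act on the three summands by $\chi$, $\chi$, and $\psi$. Then $\Phi$ is equivariant for the group $\Gamma_r$, where $\Gamma_1=D_8$ and $\Gamma_r=\langle\tau_1,\tau_2\rangle$ for $r\neq1$.

Write points of $Y_d$ as $((a,s),(b,t))$ with $a,b\in\R^d$, $s,t\in\R$, and $st=0$. The test function for parallel chords is
\[
\Psi\colon Y_d\times\D(\R^d)\to\R^n,\qquad \Psi((a,s),(b,t),w)=W+\tfrac12(tA+sB),
\]
where $A,B,W$ are evaluated at $(\lambda a,\lambda b,w)$ with $\lambda=1-|w|$. It is $D_8$-equivariant when $D_8$ acts on $\D(\R^d)$ and on $\R^n$ by $\chi$.

\begin{lemma}
\label{lem:detect}
If $\Phi$ has a zero, then $f$ inscribes a rectangle of aspect ratio $r$. If $\Psi$ has a zero, then $f$ has parallel chords.
\end{lemma}

\begin{proof}
For $(a,b,w)\in S$ the points $x_{\eps\delta}$ are not all equal, so $(A,B,W)\ne0$ by \eqref{eq:fourier} and injectivity. At a zero of $\Phi$ we therefore have $W=0$, $A\perp B$, and $|A|=r|B|\neq0$. The points \eqref{eq:fourier} are the vertices of the required rectangle.

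Consider a zero of $\Psi$. By symmetry we may assume that $s=0$, so that $|a|=1$ and $(b,t)\ne0$. Expanding $8\Psi=0$ gives
\begin{equation}
\label{eq:chords}
(2+t)\bigl(f(x_{++})-f(x_{-+})\bigr)=(2-t)\bigl(f(x_{+-})-f(x_{--})\bigr).
\end{equation}
If both sides vanish, then $\lambda a+w=\lambda a-w=0$. Hence $w=0$, $\lambda=1$, and $a=0$, which is false. So \eqref{eq:chords} exhibits two oriented chords with the same direction. If they are the same segment, then $x_{++}=x_{+-}$ and $x_{-+}=x_{--}$, that is, $\lambda b+w=\lambda b-w=0$. Hence $w=0$ and $b=0$, while \eqref{eq:chords} gives $t=0$. This contradicts $(b,t)\ne0$.
\end{proof}

We remove the variable $w$ with an equivariant form of the Freudenthal suspension theorem. The argument is standard; compare Conner and Floyd~\cite{CF} for the group $\Z/2$.

\begin{lemma}
\label{lem:desusp}
Let $E$ and $E'$ be orthogonal representations of a finite group $\Gamma$, with $\dim E'=m\ge2$. Let $X$ be a free $\Gamma$-CW complex of dimension at most $2m-3$. Suppose that there is a $\Gamma$-map
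\[
h\colon X\times\D(E)\to(E\oplus E')\setminus\{0\}
\]
whose restriction to $X\times S(E)$ is $\Gamma$-homotopic to $(x,e)\mapsto(e,0)$. Then there is a $\Gamma$-map $X\to S(E')$.
\end{lemma}

\begin{proof}
Normalize $h$ and insert the homotopy along a collar of $S(E)$. Then $h$ becomes a $\Gamma$-map $X\to\Omega$, where $\Omega$ is the space of maps $\D(E)\to S(E\oplus E')$ that restrict to the inclusion on $S(E)$, with the conjugation action. Consider the equivariant embedding
\[
\iota\colon S(E')\to\Omega,\qquad \iota(y)(e)=\bigl(e,\sqrt{1-|e|^2}\,y\bigr).
\]
Let $k=\dim E$ and fix $y_0\in S(E')$. Collapsing the disc $\iota(y_0)(\D(E))$, which contains $S(E)$, is a homotopy equivalence $S(E\oplus E')\to\Sigma^kS^{m-1}$. It induces a nonequivariant weak equivalence $\Omega\to\Omega^k\Sigma^kS^{m-1}$ that carries $\iota$ to the suspension map. By Freudenthal's theorem, the pair $(\Omega,\iota(S(E')))$ is $(2m-3)$-connected. As $X$ is free of dimension at most $2m-3$, the map $X\to\Omega$ can be deformed equivariantly into $\iota(S(E'))$, one orbit of cells at a time.
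\end{proof}

The next two lemmas are the core of the paper.

\begin{lemma}
\label{lem:trap}
Let $m>d\ge1$. If some embedding $f\colon\R^d\to\R^{d+m}$ has no parallel chords, then there is a symmetric biskew map $Y_d\to S^{m-1}$.
\end{lemma}

\begin{proof}
The elements of $D_8$ with $\chi=-1$ send $(a,b)$ to $(-a,b)$, $(a,-b)$, $(-b,a)$, and $(b,-a)$. None has a fixed point in $S^d\times S^d$. Thus $X=Y_d/\ker\chi$ is a free $\Z/2$-complex, of dimension $2d-1\le2m-3$. By Lemma~\ref{lem:detect}, $\Psi$ induces a $\Z/2$-map $X\times\D(\R^d)\to\R^{d+m}\setminus\{0\}$. On $X\times S^{d-1}$ it equals $\frac12(f(w)-f(-w))$. By \eqref{eq:odd} and Lemma~\ref{lem:desusp} there is a $\Z/2$-map $X\to S^{m-1}$. Its composition with $Y_d\to X$ is symmetric and biskew.
\end{proof}

\begin{lemma}
\label{lem:rect}
Let $m\ge d\ge2$. If some embedding $f\colon\R^d\to\R^{d+m}$ inscribes no rectangle of aspect ratio $r$, then there is a biskew map $V_2(\R^d)\to S^{m-1}$. If $r=1$, there is a symmetric one.
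\end{lemma}

\begin{proof}
Put $n=d+m$ and $\Gamma=\Gamma_r$. By Lemma~\ref{lem:detect}, $\Phi$ has no zero. Regard $\R^d$ as a subspace of $\R^n$, and compare $\Phi$ with the $\Gamma$-map
\[
\Phi_0(a,b,w)=\bigl(w,\ \ip ab,\ |a|^2-|b|^2\bigr).
\]
Let $Z\subset S$ be the set where $a$ and $b$ are linearly dependent. Dependent pairs form a variety of dimension $d+1$, so $Z$ is a compact invariant semialgebraic set of dimension $2d$. Two dependent orthogonal vectors of equal length are both zero, so $\Phi_0$ has no zero on $Z$.

\smallskip
\emph{Step 1. The maps $\Phi,\Phi_0\colon Z\to\R^{n+2}\setminus\{0\}$ are $\Gamma$-homotopic.}
The fixed sets in $S$ of $\tau_1$, $\tau_2$, $\tau_1\tau_2$, $\sigma$, $\tau_1\tau_2\sigma$ are given by $a=w=0$, $b=w=0$, $a=b=0$, $a=b$, $a=-b$, respectively. The elements of order $4$ fix no point. So $\Gamma$ acts freely outside the two disjoint closed invariant subsets
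\[
Z_1=\{a=\pm b\},\qquad Z_2=\{a=w=0\}\cup\{b=w=0\}
\]
of $Z$. We first construct the homotopy on these sets.

If $b=w=0$, then $B=W=0$ and $A\neq0$, so $\Phi$ and $\Phi_0$ are both positive multiples of $(0,0,1)$. If $a=w=0$, both are negative multiples of this vector. On $Z_2$ we use the straight-line homotopy.

On $Z_1$ we use the straight-line homotopy in the last two coordinates. We have
\[
A+B=\tfrac12\bigl(f(x_{++})-f(x_{--})\bigr),\qquad A-B=\tfrac12\bigl(f(x_{+-})-f(x_{-+})\bigr).
\]
Hence $a=b\ne0$ implies $A=B\ne0$, and $a=-b\ne0$ implies $A=-B\neq0$. In both cases $\ip AB$ and $\ip ab$ are nonzero and have the same sign. So the homotopy will avoid zero outside $Z_0=\{a=b=0\}$, whatever its $\R^n$-component is. On $Z_0$, \eqref{eq:odd} provides a nowhere vanishing equivariant homotopy from $W$ to $w$. By Tietze's theorem and averaging over $\Gamma$, it extends to an equivariant homotopy $Z_1\times[0,1]\to\R^n$ from $W$ to $w$. We take this as the $\R^n$-component.

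Now triangulate $Z$ equivariantly, with $Z_1\cup Z_2$ as a subcomplex. The cells of $Z\times[0,1]$ on which the homotopy is still undefined are permuted freely and have dimension at most $2d+1\le n+1$. Since $\R^{n+2}\setminus\{0\}$ is $n$-connected, the homotopy extends over them.

\smallskip
\emph{Step 2. Desuspension.}
By Step 1 and equivariant homotopy extension, there is a $\Gamma$-map $\Phi'\colon S\to\R^{n+2}\setminus\{0\}$ that agrees with $\Phi_0$ on $Z$. Split the target representation as $E\oplus E'$, where $E=\R^d\oplus\R\oplus\R$ carries the characters $\chi,\chi,\psi$ and $E'=\R^m$ carries $\chi$. For $(e_1,e_2)\in V_2(\R^d)$ and $(w,s,t)\in\D(E)$, put
\[
\nu=\sqrt{1-|w|^2},\qquad a=(\nu+t)e_1+se_2,\qquad b=se_1+(\nu-t)e_2 .
\]
The triple $(a,b,w)$ is nonzero, because $a=b=0$ forces $\nu=0$ and so $|w|=1$. Multiplying it by the reciprocal $\mu>0$ of its length defines a map
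\[
J\colon V_2(\R^d)\times\D(E)\to S.
\]
This map is equivariant. Indeed, negating $e_1,s,w$ yields $(-a,b,-w)$; negating $e_2,s,w$ yields $(a,-b,-w)$; and exchanging $e_1,e_2$ while negating $t$ yields $(b,a,w)$.

The determinant of $(a,b)$ with respect to $(e_1,e_2)$ is $\nu^2-t^2-s^2=1-|w|^2-s^2-t^2$. So $J$ maps $V_2(\R^d)\times S(E)$ into $Z$, and there
\[
\Phi'\circ J=\Phi_0\circ J=(\mu w,\ 2\mu^2\nu s,\ 4\mu^2\nu t)\in E.
\]
This vector has positive inner product with $(w,s,t)$, so the straight-line homotopy between the two avoids zero. Finally, $V_2(\R^d)$ is a free $\Gamma$-manifold of dimension $2d-3\le2m-3$. Lemma~\ref{lem:desusp}, applied to $\Phi'\circ J$, gives a $\Gamma$-map $V_2(\R^d)\to S(E')$, as required.
\end{proof}

To pass to projective spaces we use two familiar constructions; compare \cite{BFG,GL1}. Let $F_2(X)$ be the space of ordered pairs of distinct points of $X$, with the involution that exchanges them. For independent unit vectors $a,b$, put
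\[
R(a,b)=\Bigl(\frac{a+b}{|a+b|},\frac{a-b}{|a-b|}\Bigr)\in V_2(\R^d).
\]
Then $R\sigma=\tau_2R$ and $R\tau_2=\sigma R$. Since $\sigma$ and $\tau_2$ generate $D_8$, the map $R\circ R$ is equivariant. Thus a biskew map $\phi\colon V_2(\R^d)\to S^{m-1}$ gives a biskew map
\begin{equation}
\label{eq:hat}
\widehat\phi\colon S^{d-1}\times S^{d-1}\to S^m,\qquad \widehat\phi(a,b)=\Bigl(\sqrt{1-\ip ab^2}\ \phi\bigl(R(R(a,b))\bigr),\ \ip ab\Bigr),
\end{equation}
where the first entry is $0$ for $a=\pm b$. If $\phi$ is symmetric, so is $\widehat\phi$. In that case $\phi\circ R$ is also invariant under $\tau_1$ and $\tau_2$ and changes sign under $\sigma$, so it defines a $\Z/2$-map
\begin{equation}
\label{eq:deleted}
F_2(\RP^{d-1})\to S^{m-1}.
\end{equation}

We quote three results. Here $\alpha(j)$ is the number of ones in the binary expansion of $j$.

\begin{theorem}
\label{thm:quoted}
\leavevmode
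\begin{enumerate}
\item[(i)] \textup{(Adem, Gitler, and James~\cite{AGJ})} If $m>N$ and there is a biskew map $S^N\times S^N\to S^m$, equivalently an axial map $\RP^N\times\RP^N\to\RP^m$, then $\RP^N$ immerses smoothly in $\R^m$.
\item[(ii)] \textup{(Haefliger~\cite{Haefliger}, Weber~\cite{Weber})} If $K$ is a compact $N$-dimensional polyhedron, $2m\ge3(N+1)$, and there is a $\Z/2$-map $F_2(K)\to S^{m-1}$, then $K$ embeds in $\R^m$. If $K$ is a closed smooth manifold, the embedding can be chosen smooth.
\item[(iii)] \textup{(Davis~\cite{Davis})} For $j\ge1$, there is no smooth immersion of $\RP^{2(j+\alpha(j)-1)}$ in $\R^{4j-2\alpha(j)}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Part (a) follows from Lemma~\ref{lem:rect}, \eqref{eq:hat}, and Theorem~\ref{thm:quoted}(i). Part (b) follows from Lemma~\ref{lem:rect}, \eqref{eq:deleted}, and Theorem~\ref{thm:quoted}(ii).

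For (c), suppose that $f$ has no parallel chords, and take $\phi\colon Y_d\to S^{m-1}$ from Lemma~\ref{lem:trap}. The map $a\mapsto\phi(a,a)$ on $S^{d-1}$ descends to $\RP^{d-1}$, where it is null-homotopic because $d<m$. By equivariant homotopy extension we may assume that $\phi(a,\pm a)=\pm y_0$ for a fixed $y_0\in S^{m-1}$.

Let $\pm e$ be the poles of $S^d$. The complement of the four points $(\pm e,\pm e)$ in $S^d\times S^d$ retracts equivariantly onto $Y_d$: given $((a,s),(b,t))$, move both $s$ and $t$ toward $0$ by $\min(|s|,|t|)$, and normalize both vectors. Use this retraction to extend $\phi$. The identity $\phi(u,\pm u)=\pm y_0$ persists.

Put $P=\RP^d\setminus\{[e]\}$. For $([u],[v])\in F_2(P)$, with unit representatives $u$ and $v$, and for $\theta\in[-1,1]$, define
\[
h([u],[v],\theta)=\phi\Bigl(\frac{p_+}{|p_+|},\frac{p_-}{|p_-|}\Bigr),\qquad p_\pm=(1+\theta)u\pm(1-\theta)v.
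\]
The pair $(p_+,p_-)$ is independent for $|\theta|<1$, and equals $(2u,2u)$ or $(2v,-2v)$ for $\theta=\pm1$. So the argument of $\phi$ lies in its domain, and $h=\pm y_0$ for $\theta=\pm1$. Negating $v$ or $u$ replaces $(p_+,p_-)$ by $(p_-,p_+)$ or $(-p_-,-p_+)$, so $h$ is well defined. Moreover, $h([v],[u],-\theta)=-h([u],[v],\theta)$. Since $2d\le2(m-1)-3$, Lemma~\ref{lem:desusp} applies with $E=\R y_0$ and $E'=y_0^\perp$, and gives a $\Z/2$-map $F_2(P)\to S^{m-2}$.

Let $K\subset P$ be the complement of a small open ball about $[e]$. As $2(m-1)\ge3(d+1)$, Theorem~\ref{thm:quoted}(ii) embeds $K$ in $\R^{m-1}$. The interior of $K$ is homeomorphic to $P$.
\end{proof}

In the next two proofs we use that a conclusion valid for all embeddings $\R^d\to\R^n$ remains valid when $d$ increases or $n$ decreases.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L=\lfloor\log_2d\rfloor$, and suppose first that $d\ge24$. Then $m=2d-6L$ is at least $d$. The integer $j=\lceil d/2\rceil-L$ satisfies $1\le j<2^L$, so $\alpha(j)\le L$. Therefore
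\[
2(j+\alpha(j)-1)\le2\lceil d/2\rceil-2\le d-1
\qquad\text{and}\qquad
4j-2\alpha(j)\ge 2d-6L=m.
\]
By Theorem~\ref{thm:quoted}(iii), $\RP^{d-1}$ does not immerse in $\R^m$, and Theorem~\ref{thm:proj}(a) applies.

For smaller $d$, take $j=2,4,8$ to see that $\RP^4$, $\RP^8$, $\RP^{16}$ do not immerse in $\R^6$, $\R^{14}$, $\R^{30}$, respectively. Theorem~\ref{thm:proj}(a) gives the conclusion for $(d,n)=(5,11)$, $(9,23)$, $(14,28)$, and $(17,47)$. These cover the stated range for $5\le d\le23$. For $d\le4$ the only case in which an embedding exists is $d=n=3$, and then the image is open by invariance of domain.
\end{proof}

The obstruction for Theorem~\ref{thm:dyadic} is elementary. It is closely related to the nonembedding theorem of Levine and Mahowald for $\RP^{2^k+1}$ \cite{Levine,Mahowald}, and to the integral cohomology computations of Gonz\'alez and Landweber~\cite{GL2}. We prove the form we need directly.

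\begin{lemma}
\label{lem:degree}
Let $q\ge2$ be a power of $2$. Every symmetric biskew map $S^q\times S^q\to S^{2q}$ has degree $4$ modulo $8$. Consequently, there is no symmetric biskew map $S^q\times S^q\to S^{2q-1}$, and none $Y_{q+1}\to S^{2q}$.
\end{lemma}

\begin{proof}
We first show that any two such maps $\phi_0,\phi_1$ have the same degree modulo $8$. Triangulate $S^q\times S^q$ equivariantly, so that a group element preserving a simplex fixes it pointwise. All stabilizers lie in $\ker\chi$, which acts trivially on the $(2q-1)$-connected target. So we can construct an equivariant homotopy between $\phi_0$ and $\phi_1$ on the $(2q-1)$-skeleton, orbit by orbit, and we may assume that they agree there.

On a top simplex $\Delta$, oriented by $S^q\times S^q$, the two maps now glue to a map of $2q$-spheres, of degree $c(\Delta)$ say, and $\deg\phi_1-\deg\phi_0=\sum_\Delta c(\Delta)$. Since $q$ is even, each $g\in D_8$ acts with degree $\chi(g)$ on both $S^q\times S^q$ and $S^{2q}$. Hence $c(g\Delta)=c(\Delta)$. Nontrivial stabilizers occur only on the $q$-dimensional set $\{a=\pm b\}$, so the top simplices form orbits of size $8$. Thus the sum is divisible by $8$.

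It remains to compute one example. Identify $\R^{q+1}$ and $\R^{2q+1}$ with the real polynomials of degree at most $q$ and $2q$, and let $\phi(a,b)=ab/|ab|$. Let $p$ be a product of $q$ distinct monic irreducible quadratics. A preimage of $p/|p|$ is given by a choice of $q/2$ of these factors for $a$, together with a common sign for $a$ and $b$. So there are $2\binom q{q/2}$ preimages.

The local degrees at $(a,b)$ and $(-a,-b)$ agree, because $\tau_1\tau_2$ preserves both $\phi$ and the orientation. On the hemispheres of positive leading coefficient, use monic polynomials as coordinates. The derivative of $\phi$ is then $(\dot a,\dot b)\mapsto\dot ab+a\dot b$. Up to a fixed sign, its determinant is the resultant $\prod_{a(\zeta)=0}b(\zeta)$. At each preimage this is positive, since $a$ and $b$ are coprime and the roots of $a$ come in nonreal conjugate pairs. Hence $\deg\phi=\pm2\binom q{q/2}$. By Kummer's theorem $\binom q{q/2}\equiv2\pmod4$, which proves the first claim.

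A map $S^q\times S^q\to S^{2q}$ has degree $0$ if its image lies in $S^{2q-1}$. It also has degree $0$ if it extends to $Y_{q+1}$, in which $S^q\times S^q$ bounds the product of $S^q$ and a hemisphere of $S^{q+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyadic}]
We have $q\ge2$ and $q+1\le d\le2q$. For (a), take $m=2q+1>d$. By Lemma~\ref{lem:trap}, an embedding in $\R^{d+m}$ without parallel chords gives a symmetric biskew map $Y_d\to S^{2q}$. Since $Y_d$ contains a copy of $Y_{q+1}$, this contradicts Lemma~\ref{lem:degree}.

For (b), take $m=2q-1$ if $d=q+1$, and $m=2q$ otherwise. Then $m\ge d$. By Lemma~\ref{lem:rect} and \eqref{eq:hat}, an embedding in $\R^{d+m}$ without an inscribed square gives a symmetric biskew map $S^{d-1}\times S^{d-1}\to S^m$. In the first case this is a map $S^q\times S^q\to S^{2q-1}$. In the second it restricts to a map $Y_{q+1}\to S^{2q}$. Lemma~\ref{lem:degree} excludes both.
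\end{proof}

We finish with the examples that show sharpness. Up to constant factors, the cubic map below is the one Norfolk~\cite{Norfolk} used to construct totally skew discs. The quadratic maps are variants of Hopf's models of projective spaces by polynomial multiplication~\cite{Hopf}; see also~\cite{GT}.

\begin{lemma}
\label{lem:examples}
For every $d\ge2$ there is an embedding $\R^d\to\R^{3d}$ without parallel chords, and an embedding $\R^d\to\R^{3d-2}$ that inscribes no rectangle. For even $d\ge4$ there is an embedding $\R^d\to\R^{3d-3}$ that inscribes no rectangle.
\end{lemma}

\begin{proof}
Identify $x\in\R^d$ with the polynomial $\sum_{i<d}x_iz^i$, and let
\[
f(x)=\Bigl(x,\ zx^2+\sum_{i<d}x_i^3z^i\Bigr)\in\R^d\oplus\R^{2d}.
\]
By the first component, two parallel chords have endpoints $f(c\pm u)$ and $f(c'\pm\lambda u)$ with $u\ne0$ and $\lambda>0$. The second component then gives
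\[
2z(c-c')u+\sum_{i<d}u_i\bigl(3c_i^2-3(c_i')^2+(1-\lambda^2)u_i^2\bigr)z^i=0.
\]
The sum has degree at most $\deg u$, while the first term has larger degree unless $c=c'$. So $c=c'$, and then $\lambda=1$. The two chords coincide.

Next let $V$ be a $d$-dimensional Euclidean space, and let $\beta\colon V\times V\to\R^m$ be a symmetric bilinear map that is nonzero on every pair of nonzero orthogonal vectors. By compactness there is $\kappa>0$ such that $\beta(a,b)=0$ implies $|\ip ab|\ge\kappa|a||b|$. We claim that $x\mapsto(x,\beta(x,x))$, restricted to a small open ball about $0$, inscribes no rectangle. The vertices of an inscribed parallelogram lie over points $c\pm a\pm b$, with $c$ in the ball, $a,b\ne0$, and $\beta(a,b)=0$. Its sides have directions $(a,2\beta(c,a))$ and $(b,2\beta(c,b))$. Their inner product has absolute value at least $(\kappa-4\|\beta\|^2|c|^2)|a||b|$, which is positive if the ball is small. Since the ball is homeomorphic to $\R^d$, it remains to find $\beta$ with $m=2d-2$ and with $m=2d-3$.

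For $m=2d-2$, let $V$ be the space of real polynomials of degree less than $d$, with any inner product, and let $\beta(a,b)$ be $ab$ modulo constants. If $a,b\neq0$ and $\beta(a,b)=0$, then $a$ and $b$ are constants, so they are not orthogonal.

For even $d\ge4$, let $V$ be the space of complex polynomials of degree less than $d/2$, with the positive definite real inner product
\[
\ip ab=\operatorname{Re}\sum_ia_i\overline{b_i}+\tfrac12\operatorname{Re}(a_0b_1+a_1b_0).
\]
Let $\beta(a,b)$ be $ab$ modulo the real line $\R z$, so that $m=2(d-1)-1$. If $a,b\ne0$ and $\beta(a,b)=0$, then up to order $a=a_0$ and $b=b_1z$, with $a_0b_1$ real and nonzero. Hence $\ip ab=\frac12a_0b_1\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Apply Theorem~\ref{thm:dyadic} with $q=2^k$. For $d=q+1$ its bounds are $3d-1$ and $3d-3$, and for $d=q+2$ the bound in (b) is $3d-4$. In each case Lemma~\ref{lem:examples} gives a counterexample in the next dimension.
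\end{proof}

\section{Context and history: regular maps and parallel chords}
\label{sec:context}

A continuous map $\R^d\to\R^n$ is \emph{$k$-regular} if it sends any $k$ distinct points to linearly independent vectors. Let $n(d,k)$ be the least $n$ for which such a map exists. For $k=4$, existence in $\R^n$ is equivalent to the existence of an \emph{affinely $3$-regular} map to $\R^{n-1}$, one under which no four distinct points become coplanar \cite[Section~3]{FH}. An affinely $3$-regular map is an embedding without parallel chords.

Buczy\'nski, Januszkiewicz, Jelisiejew, and Micha{\l}ek~\cite{BJJM} proved that $n(d,k)\le d(k-1)+1$ for $k\le9$, so $n(d,4)\le3d+1$. The matching lower bound for $k=4$ is due to Chisholm~\cite{Chisholm} when $d$ is a power of $2$. It was stated for all $d$ in \cite{BLZ}, but the proof depended on a flawed result in the literature. The corrected bound of Blagojevi\'c, Cohen, Crabb, L\"uck, and Ziegler \cite[Theorem~6.16]{BCCLZ} specializes to
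\[
n(d,4)\ge d+2^{\lfloor\log_2d\rfloor+1}+1.
\]
Frick and Harrison recovered this bound for infinitely many $d$, and Crabb's result \eqref{eq:crabb} recovers it for all $d$. When $d+1$ is a power of $2$ it is only $2d+2$. Theorems~\ref{thm:main} and~\ref{thm:dyadic}(a), together with the upper bound of \cite{BJJM}, give the following.

\begin{corollary}
Let $d\ge3$, and let $q$ be the largest power of $2$ with $q<d$. Then
\[
\max\bigl\{3d-6\lfloor\log_2d\rfloor+2,\ d+2q+3\bigr\}\le n(d,4)\le3d+1.
\]
In particular $n(d,4)/d\to3$, and $n(d,4)=3d+1$ for $d=2^k+1$.
\end{corollary}

For example, $n(3,4)=10$ and $n(5,4)=16$, where the earlier lower bounds were $8$ and $14$.

Several of our ingredients have appeared in related settings. Crabb~\cite{Crabb} works with the dihedral group and with the signed sums that we call $A$, $B$, and $W$. He detects linear dependence among them by Stiefel--Whitney classes, and when $d$ is not a power of $2$ he obtains parallel chords with four distinct, possibly collinear, endpoints. Frick and Harrison relate a similar four-point problem to biskew maps in their work on coupled embeddability~\cite{FH2}. In the smooth category, Ghomi and Tabachnikov~\cite{GT} connected totally skew embeddings with immersions of projective spaces and with symmetric bilinear maps. Their condition concerns tangent spaces. For the merely continuous maps considered here, Lemma~\ref{lem:desusp} takes the place of dividing out a tangent space.

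\section{The geometry behind the test functions}
\label{sec:geometry}

This section is motivation and is not used in the proofs.

The starting point is Vaughan's proof that every Jordan curve inscribes a rectangle (see~\cite{Meyerson}): two different chords with the same midpoint and length are the diagonals of one. So an embedding $\R^d\to\R^n$ without rectangles gives an embedding in $\R^{n+1}$ of the space of unordered pairs of points of $\R^d$. That space is the product of $\R^d$ and the open cone on $\RP^{d-1}$. Cancelling the factor $\R^d$ and the cone direction suggests an embedding of $\RP^{d-1}$ in $\R^{n-d}$. Conversely, if $[x]\mapsto\beta(x,x)/|x|^2$ embeds $\RP^{d-1}$ in $\R^m$, then $\beta$ satisfies the condition in the proof of Lemma~\ref{lem:examples}, and we get an embedding $\R^d\to\R^{d+m}$ without rectangles.

For curves it is much harder to prescribe the aspect ratio. Greene and Lobb~\cite{GreeneLobb} did so for smooth Jordan curves, but rectangles on smooth approximations of a continuous curve may shrink to a point. Here we can work on the compact sphere $S$, on which the four points never all coincide. In this respect Theorem~\ref{thm:main} is closer to the theorems of Dyson and Livesay on squares and rectangles in level sets of functions on $S^2$ \cite{Dyson,Livesay}.

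The function $\Psi$ uses the fact that a parallelogram is a trapezoid in two ways. The halves $S^{d-1}\times S^d$ and $S^d\times S^{d-1}$ of $Y_d$ test the two pairs of opposite sides of a quadrilateral, and the extra coordinate records the ratio of their lengths. The halves meet where that ratio is $1$. Either half alone gives a biskew map. Together they force it to be symmetric on $S^{d-1}\times S^{d-1}$, and this symmetry is what Lemma~\ref{lem:degree} exploits.

We have not determined the exact bounds for general $d$. In particular, we do not know whether parallel chords can be avoided in $\R^{3d-1}$ for some $d$; the first undecided case is $d=6$. Nor do we know whether the logarithmic term in Theorem~\ref{thm:main} can be replaced by a constant. Theorem~\ref{thm:proj}(a) cannot achieve this, because $\RP^N$ immerses in $\R^{2N-\alpha(N)}$ for odd $N>1$~\cite{Milgram}.

\end{document}
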